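\documentclass{amsart}
\usepackage{enumerate, amssymb}

\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\bA}{{\mathbb A}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bH}{{\mathbb H}}
\newcommand{\bL}{{\mathbb L}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\Gm}{{\mathbb G}_m}
\newcommand{\ta}{\widetilde\alpha}
\newcommand{\DB}{\underline{\Omega}}
\newcommand{\RHom}{R{\mathcal H}om}
\newcommand{\Lcdh}{L_{\mathrm{cdh}}}
\newcommand{\lto}{\longrightarrow}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\HN}{HN}
\DeclareMathOperator{\NK}{NK}
\DeclareMathOperator{\Sg}{Sg}
\DeclareMathOperator{\Perf}{Perf}
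\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\gr}{gr}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[subsection]
\theoremstyle{plain}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{theorem}[defn]{Theorem}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{cor}[defn]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[defn]{Remark}
\newtheorem{rems}[defn]{Remarks}
\newtheorem{sit}[defn]{}

\begin{document}
\title[Derived invariance of higher singularities]{Derived invariance of higher Du Bois and higher rational singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that complex projective local complete intersections with equivalent derived categories have the same minimal exponent, normalized by the codimension. In particular, for every $k$, having $k$-Du Bois or $k$-rational singularities is a derived invariant of such schemes. The singular locus may have any dimension. These statements follow from an inequality that holds for every fully faithful dg functor between singularity categories. The proof recovers the minimal exponent from the trace map from Bass's $\NK$-groups to Hochschild homology.
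\end{abstract}

\maketitle

{\footnotesize\tableofcontents}

\section*{Introduction}

In this paper we show that the derived category of a projective local complete intersection determines how singular it is in the sense of Hodge theory.

It is a well-known conjecture that derived equivalent smooth complex projective varieties have the same Hodge numbers; see \cite{PS}. Konovalov \cite{Ko} has recently taken up this conjecture for singular varieties and proved it for several classes in dimension at most four. For singular varieties the problem also has a local side. One says that $X$ is \emph{$k$-Du Bois} if the maps $\Omega^p_X\to\DB^p_X$ to the Du Bois complexes are isomorphisms for $p\le k$. There is a parallel notion of \emph{$k$-rational} singularities; see \cite{MOPW, JKSY, FL}. For a local complete intersection both hierarchies are governed by one rational number $\beta(X)$, the minimal exponent minus the codimension: $X$ is $k$-Du Bois when $\beta(X)\ge k$, and $k$-rational when $\beta(X)>k$. The local problem is whether these properties, and the number $\beta(X)$ itself, are derived invariants.

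We prove that they are. Only the dimension and the singularity category $\Sg(X)=D^b(X)/\Perf(X)$ are needed, and there is an inequality for embeddings. If $X$ and $Y$ are local complete intersections, the singular locus of $Y$ is proper, and there is a fully faithful dg functor $\Sg(X)\to\Sg(Y)$, then
$$
\beta(X)\ \ge\ \beta(Y)-\Big\lceil\frac{\dim Y-\dim X}{2}\Big\rceil\,;
$$
see Theorem \ref{main}.

To see where the difficulty lies, consider first an isolated hypersurface singularity. By Hua and Keller \cite{HK} and Kalck \cite{Ka}, its dg singularity category and its dimension determine its complete local ring, and so its minimal exponent. As far as we know, nothing has been published on the derived invariance of the minimal exponent beyond what follows from this. (For the Cohen--Macaulay and Gorenstein properties see \cite{HLS}.) When the singular locus has positive dimension, one cannot argue point by point. An equivalence may send an object supported at a point to an object with large support, as the Fourier--Mukai transform between $X_0\times A$ and $X_0\times\hat A$ does for an abelian variety $A$.

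One therefore looks for a global invariant. The Hochschild complex of $X$ is the sum of the shifted exterior powers of the cotangent complex, and its cdh sheafification is the sum of the shifted Du Bois complexes. Corti\~nas, Haesemeyer, Walker and Weibel \cite{CHW, CHWW} showed that the difference between the two is measured by Bass's groups $\NK_*(X)$. Shen \cite{Sh} used this to relate $K$-regularity to higher Du Bois singularities, and the Morita invariance of cdh-sheafified Hochschild homology is the basis of \cite{Ko}. These global groups do not suffice for our purpose. The first failure of the Du Bois condition is recorded by a coherent sheaf on the singular locus, and a nonzero coherent sheaf may have no cohomology.

We get around this by allowing coefficients in a bimodule. A nonzero Hochschild class of a dg category $\cB$ is detected by a map from the diagonal bimodule to its linear dual $\cB^*$. Linear duality commutes with restriction to full subcategories. Hence, after this change of coefficients, the class survives in every dg category that contains $\cB$. We apply this to the trace of an $\NK$-class supported at one point of $X$, and obtain a nonzero $\NK$-class of $\Sg(Y)$ with coefficients in an even shift of $\omega_Y$. On a singularity category such coefficients are locally trivial, so the degree of the class is bounded in terms of the singularities of $Y$. This compares the integer parts of $\beta(X)$ and $\beta(Y)$. To compare the numbers themselves we first tensor with the singularity category of a Fermat cone.

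All schemes are quasi-projective over $\bC$, and local complete intersections are assumed to be equidimensional. Dg categories are small and $\bC$-linear, and are considered up to Morita equivalence. Functors between them are quasi-functors, and tensor products and exterior powers are derived. We write $D^b(X)$ for the bounded dg derived category of coherent sheaves, and $K$ for nonconnective $K$-theory. Hochschild and negative cyclic homology are taken over $\bC$ unless another base is indicated.

\section{Singularity categories of local complete intersections}

\subsection{Singularity categories}
We first collect the standard facts that will be used. A sequence $\cB\to\cA\to\cC$ of dg categories is \emph{exact} if the first functor is fully faithful and the second induces a Morita equivalence $\cA/\cB\to\cC$.

\begin{sit}\label{facts}
For a closed subset $Z$ of a scheme $V$ put $\Sg_Z(V):=D^b_Z(V)/\Perf_Z(V)$, where the subscript indicates support in $Z$, and put $\Sg(V):=\Sg_V(V)$.
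\begin{enumerate}
\item For closed subsets $Z'\subseteq Z$ the sequence
$$
\Sg_{Z'}(V)\lto \Sg_Z(V)\lto \Sg_{Z\setminus Z'}(V\setminus Z')
$$
is exact. The category $\Sg_Z(V)$ does not change if $V$ is replaced by an open neighbourhood of $Z$, or $Z$ by $Z\cap\Sing V$. See \cite{Or2, Ch}.

\item The external product gives an equivalence $D^b(V)\otimes D^b(W)\simeq D^b(V\times W)$; see \cite[Appendix B]{Pr}.

\item Let $U$ be the zero scheme of a regular sequence $f_1,\dots,f_c$, with $c\ge1$, on a smooth irreducible affine variety $P$. Put
$$
\bar H:=\{t_1f_1+\dots+t_cf_c=0\}\subseteq P\times\bP^{c-1}.
$$
By Orlov's theorem \cite[Theorem 2.1]{Or1}, the functor $E\mapsto E\boxtimes\cO_{\bP^{c-1}}$ induces an equivalence $\Sg(U)\simeq\Sg(\bar H)$. It commutes with tensoring by Koszul complexes on $P$, and so restricts to an equivalence $\Sg_Z(U)\simeq\Sg_{Z\times\bP^{c-1}}(\bar H)$ for each closed $Z\subseteq U$.

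\item By a \emph{hypersurface} we mean the zero scheme $i\colon H\hookrightarrow P$ of a nonzero function on a smooth irreducible affine variety. The functorial triangle $i^*i_*E\to E\to E[2]$ shows that $[2]$ is isomorphic to the identity functor of $\Sg_Z(H)$.
\end{enumerate}
\end{sit}

\begin{defn}\label{chart}
Let $X$ be a local complete intersection, and let $U\subseteq X$ be an open subscheme presented as in \ref{facts}(3). The hypersurfaces $H=\bar H\cap\{t_i\ne0\}$ will be called \emph{charts of $X$ of codimension $c$}. They satisfy
$$
\dim H=\dim X+2c-2 .
$$
\end{defn}

\subsection{Minimal exponents}

\begin{sit}\label{minexp}
Let $H=\{f=0\}$ be a hypersurface and $z\in H$ a closed point. The \emph{minimal exponent} $\ta_z(H)$ is the negative of the largest root of $b_{f,z}(s)/(s+1)$, where $b_{f,z}$ is the local Bernstein--Sato polynomial. It is a positive rational number if $z$ is singular, and is $\infty$ otherwise. It is unchanged by smooth pullback. We write $\ta(H)$ for its minimum over $H$. We need the following results.
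\begin{enumerate}
\item If $h=y_1^e+\dots+y_l^e$ with $e\ge 2$, then the hypersurface $\{f+h=0\}$ has singular locus $\Sing H\times\{0\}$, and its minimal exponent at $(z,0)$ is $\ta_z(H)+l/e$; see \cite[Theorem 0.8]{Sa2}.
\item If $H$ is $k$-Du Bois near $z$, then $\ta_z(H)\ge k+1$; see \cite{JKSY}.
\item If $\ta(H)\ge k\ge1$, then $\Sing H$ has codimension at least $2k-1$ in $H$; see \cite[\S2]{MOPW}.
\end{enumerate}
\end{sit}

\begin{sit}\label{beta}
The minimal exponent $\ta(U)$ of a local complete intersection $U$ of codimension $c$ in a smooth variety was defined by Chen, Dirks, Musta\c t\u a and Olano \cite{CDMO}. They show that $\ta(U)-c$ does not depend on the embedding, and that $\ta(U)=\ta(\bar H)$ in the situation of \ref{facts}(3). We denote the intrinsic number by $\beta$, so that
$$
\beta(X)=\min\{\ta(H)-c\ :\ H\text{ a chart of $X$, $c$ its codimension}\}.
$$
By \cite{MP1, CDMO}, $X$ is $k$-Du Bois if and only if $\beta(X)\ge k$. By \cite{CDM}, $X$ is $k$-rational if and only if $\beta(X)>k$.
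\end{sit}

\subsection{The main theorem and its consequences}
The following theorem is proved in Section 4.

\begin{theorem}\label{main}
Let $X$ and $Y$ be local complete intersections, and assume that $\Sing Y$ is proper. If there is a fully faithful dg functor $\Sg(X)\to\Sg(Y)$, then
$$
\beta(X)\ \ge\ \beta(Y)-\Big\lceil\frac{\dim Y-\dim X}{2}\Big\rceil .
$$
\end{theorem}

We draw the consequences for derived categories at once.

\begin{cor}\label{adm}
Let $X$ and $Y$ be projective local complete intersections. The inequality in \ref{main} holds whenever there is a fully faithful dg functor $\Phi\colon D^b(X)\to D^b(Y)$ with a left and a right adjoint.
\end{cor}

\begin{proof}
By \cite[Proposition 1.11]{Or1}, an object $E$ is perfect if and only if, for each $F$, the groups $\Hom(E,F[i])$ vanish for almost all $i$. Hence a functor that has a right adjoint preserves perfect complexes. This applies to $\Phi$ and to its left adjoint, so the two descend to an adjoint pair between the singularity categories. The counit is still an isomorphism, and so $\Sg(X)\to\Sg(Y)$ is fully faithful.
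\end{proof}

\begin{cor}\label{FM}
Let $X$ and $Y$ be projective local complete intersections such that $D^b(X)$ and $D^b(Y)$ are equivalent as $\bC$-linear triangulated categories. Then $\beta(X)=\beta(Y)$. In particular, for every $k\ge0$,
\begin{enumerate}
\item $X$ is $k$-Du Bois if and only if $Y$ is;
\item $X$ is $k$-rational if and only if $Y$ is.
\end{enumerate}
\end{cor}

\begin{proof}
Since the enhancements are unique \cite{LO}, there is a dg equivalence $\Phi$. In view of \ref{adm}, applied to $\Phi$ and $\Phi^{-1}$, it remains to see that $\delta:=\dim Y-\dim X$ is zero.

This follows from the usual argument with Serre functors. The restriction of $\Phi$ to perfect complexes commutes with them, so
$$
\Phi(\omega_X^{m})\cong\Phi(\cO_X)\otimes\omega_Y^{m}[m\delta]
$$
for all $m$. Let $G$ generate $\Perf(Y)$. The graded vector spaces $\Hom^*(\Phi^{-1}G,\omega_X^m)$ and $\Hom^*(G,\Phi(\cO_X)\otimes\omega_Y^m)$ are nonzero, and they lie in a finite range of degrees independent of $m$. They differ by a shift of $m\delta$, so $\delta=0$.
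\end{proof}

\section{$\NK$-groups with coefficients}

\subsection{The trace map}
The groups defined below are a form of Waldhausen's Nil groups \cite{Wa}. The trace is the weight one part of the Chern character, as in the work of Dundas and McCarthy \cite{DM}.

\begin{sit}\label{trace}
Let $\cA$ be a dg category and $M$ an $\cA$-bimodule, which we replace by a cofibrant one. The tensor category $T=\bigoplus_{w\ge0}M^{\otimes_\cA w}$ has the same objects as $\cA$ and is augmented over $\cA$. Put
$$
\NK(\cA,M):=\operatorname{fibre}\big(K(T)\to K(\cA)\big).
$$
For the diagonal bimodule we have $T\simeq\cA[t]$, and we write $\NK(\cA)$.

The cyclic bar construction of $T$ is graded by the weight $w$. In simplicial degree $n$, its weight one part consists of $n+1$ copies of the Hochschild chains $C_n(\cA,M)$, which are permuted freely by the cyclic operator. Thus it is the free cyclic object on $C_\bullet(\cA,M)$, and its negative cyclic homology is $\HH(\cA,M)[1]$. The Chern character $K(T)\to\HN(T)$, followed by projection to weight one, therefore gives maps
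$$
\tau\colon \NK_{j+1}(\cA,M)\lto\HH_j(\cA,M).
$$
They are natural for a dg functor $\cB\to\cA$ together with a map of $\cB$-bimodules $N\to M|_\cB$. For diagonal bimodules, $\tau$ is a map of localizing invariants, so it commutes with the boundary maps of exact sequences.
\end{sit}

For an autoequivalence $\sigma$ of $\cA$ put $M_\sigma(x,y):=M(x,\sigma y)$. We abbreviate $\NK(\cA,\cA_\sigma)$ to $\NK(\cA,\sigma)$.

\begin{lem}\label{loc}
Let $\cB\subseteq\cA$ be a thick subcategory with $\sigma\cB=\cB$. Then there is a fibre sequence
$$
\NK(\cB,\sigma)\lto\NK(\cA,\sigma)\lto\NK(\cA/\cB,\sigma).
$$
\end{lem}

\begin{proof}
Since $K$ is localizing, it suffices to show that the tensor categories form an exact sequence $T_\cB\to T_\cA\to T_{\cA/\cB}$. We have $T_\cA(x,y)=\bigoplus_{w\ge 0}\cA(x,\sigma^wy)$, so the first functor is fully faithful.

For $y\in\cA$, consider the triangle of $\cA$-modules $y'\to y\to y''$ with $y'$ in the localizing subcategory generated by $\cB$ and $y''\in\cB^\perp$. Extend scalars to $T_\cA$. The first term then lies in the localizing subcategory generated by $T_\cB$. The last term has underlying $\cA$-module $\bigoplus_w\sigma^wy''$, which lies in $\cB^\perp$. Hence the morphisms from $x$ to $y$ in $T_\cA/T_\cB$ are given by
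$$
\bigoplus_w R\Hom(x,\sigma^wy'')=\bigoplus_w(\cA/\cB)(x,\sigma^wy),
$$
as required.
\end{proof}

\subsection{Passing to a larger category}
For a bimodule $M$, let $M^*$ be the bimodule $M^*(x,y):=\Hom_\bC(M(y,x),\bC)$. The next lemma is the step that turns local classes into global ones.

\begin{lem}\label{ext}
Let $\cB_1\subseteq\cA_1$ and $\cB_2\subseteq\cA_2$ be full dg subcategories. If
$$
\tau\colon\NK_{j+1}(\cB_1\otimes\cB_2)\lto\HH_j(\cB_1\otimes\cB_2)
$$
is nonzero, then $\NK_{j+1}\big(\cA_1\otimes\cA_2,\,(\cA_1^*\boxtimes\cA_2^*)[j]\big)\ne0$.
\end{lem}

\begin{proof}
For any dg category $\cA$ and bimodule $M$, adjunction gives
$$
\HH_a(\cA,M)^*\cong\Hom(M,\cA^*[a]),
$$
with morphisms taken in the derived category of bimodules. Let $\epsilon_\cA$ be the functional on $\HH_a(\cA,\cA^*[a])$ that corresponds to the identity. It sends a chain $\varphi\in\cA(x,x)^*$ of length zero to $\varphi(1_x)$, and it kills longer chains. If $\cB\subseteq\cA$ is full, then $\cA^*|_\cB=\cB^*$, and this description shows that $\epsilon_\cA$ restricts to $\epsilon_\cB$.

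Now let $\eta$ be a class with $\tau(\eta)\ne0$. By the K\"unneth formula there are functionals $\lambda_i$ on $\HH_{a_i}(\cB_i)$, with $a_1+a_2=j$, such that $(\lambda_1\otimes\lambda_2)(\tau(\eta))\ne0$. Let $\phi_i\colon\cB_i\to\cB_i^*[a_i]$ be the corresponding bimodule maps, so that $\lambda_i=\epsilon_{\cB_i}\circ\phi_{i*}$. The inclusion of $\cB_1\otimes\cB_2$ together with $\phi_1\boxtimes\phi_2$ sends $\eta$ to a class $\eta'$ in the group under consideration. By naturality,
$$
(\epsilon_{\cA_1}\otimes\epsilon_{\cA_2})(\tau(\eta'))=\pm(\lambda_1\otimes\lambda_2)(\tau(\eta))\ne0 .\qedhere
$$
\end{proof}

\section{The Hochschild complex of a hypersurface}

\subsection{Comparison with the Du Bois complex}
For a scheme $V$ with cotangent complex $\bL_V$ over $\bC$, define $C^p_V$ by the triangle
$$
\textstyle\bigwedge^p\bL_V\lto\DB^p_V\lto C^p_V\xrightarrow{\ \partial\ }\bigwedge^p\bL_V[1].
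$$
In the next proposition, (1) is essentially the main theorem of \cite{MOPW}, and the injectivity in (3) is close to the injectivity theorem of \cite{MP2}. We also need the bound (2) for all $p$, and one argument gives all three.

\begin{prop}\label{defect}
Let $H$ be a hypersurface of dimension $d$, and let $k\ge2$ be an integer with $\ta(H)\ge k$.
\begin{enumerate}
\item $C^p_H=0$ for $p<k$.
\item $H^q_Z(C^p_H)=0$ for all $p$, all closed $Z\subseteq H$, and all $q\ge d-k$.
\item If $z$ is a closed point with $\ta_z(H)<k+1$, then the map
$$
\textstyle\partial\colon H^{d-k-1}_z(C^k_H)\lto H_z^{d-k}(\bigwedge^k\bL_H)
$$
is injective and nonzero.
\end{enumerate}
\end{prop}

\begin{proof}
Let $P$ be the ambient variety and $\Sigma:=\Sing H$. By \ref{minexp}(3), $\Sigma$ has codimension at least $2k-1\ge k+1$ in $H$. In particular $H$ is reduced. As $H$ is Cohen--Macaulay,
\begin{equation}\label{depth}
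R\underline\Gamma_\Sigma(E)\in D^{\ge k+1}\quad\text{for every locally free $\cO_H$-module $E$.}
\end{equation}
Put
$$
A^p:=\RHom(\DB^p_H,\omega_H),\qquad B^p:=\RHom(\textstyle\bigwedge^p\bL_H,\omega_H),
$$
and let $G^p$ be the cone of $A^p\to B^p$. By duality, $C_H^p\cong\RHom(G^p,\omega_H)[1]$. We claim that
\begin{equation}\label{amp}
G^p\in D^{\ge k}\cap D^{\le p}.
\end{equation}

The complex $B^p$ consists of locally free $\cO_H$-modules in degrees $0,\dots,p$. So $R\underline\Gamma_\Sigma B^p\in D^{\ge k+1}$ by \eqref{depth}.

To treat $A^p$, let $F$ be the Hodge filtration on $\cM:=\cO_P(*H)/\cO_P$. By \cite[Lemma 2.1]{MOPW}, $A^p$ is represented on $P$ by a graded piece of the de Rham complex of $\cM$. Its terms are
$$
\Omega_P^{d+1-p+i}\otimes\gr^F_i\cM\quad\text{in degree $i$},\qquad 0\le i\le p .
$$
The sheaf $F_i\cM$ is contained in $\cO_P((i+1)H)/\cO_P$, with equality for $i\le\ta(H)-1$; see \cite{Sa1}. Thus the terms of degree $i<k$ are locally free $\cO_H$-modules. The term of degree $k$ is a subsheaf of such a module, so it has no sections supported in $\Sigma$. The other terms sit in degrees at least $k+1$. Therefore $R\underline\Gamma_\Sigma A^p\in D^{\ge k+1}$ as well.

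The cone $G^p$ is supported on $\Sigma$, so $G^p\cong R\underline\Gamma_\Sigma G^p\in D^{\ge k}$. Since $A^p$ and $B^p$ lie in $D^{\le p}$, this proves \eqref{amp}, and (1) follows.

For (2), write
$$
R\Gamma_Z(C_H^p)\cong R\Hom(G^p,R\underline\Gamma_Z\omega_H)[1].
$$
As $H$ is Gorenstein, $R\underline\Gamma_Z\omega_H$ is a complex of injectives in degrees $0,\dots,d$. By \eqref{amp}, the right hand side has no cohomology above degree $d-k-1$.

For (3), we have $G^k\cong Q[-k]$, where $Q$ is the cokernel of $\cH^k(A^k)\to\cH^k(B^k)$. By local duality, the map in (3) is the Matlis dual of the surjection $\cH^k(B^k)_z\to Q_z$. So it is injective, and it remains to show that $Q_z\ne0$. If $Q_z=0$, then $\bigwedge^p\bL_H\to\DB^p_H$ is an isomorphism near $z$ for all $p\le k$. The source lies in $D^{\le0}$ and has $\cH^0=\Omega^p_H$, and the target lies in $D^{\ge0}$. So $H$ is $k$-Du Bois near $z$, which contradicts \ref{minexp}(2).
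\end{proof}

\subsection{The $\NK$-groups of a scheme}

\begin{sit}\label{absolute}
For $F=\bQ$ or $\bC$, let $\bH_{V/F}$ be the Hochschild complex of $V$ over $F$; see \cite{BF1}. It has a natural decomposition
$$
\bH_{V/F}\cong\bigoplus_p\textstyle\bigwedge^p\bL_{V/F}[p]
$$
by \cite{Qu, BF2}. Its hypercohomology with supports in $Z$ is the Hochschild homology of $\Perf_Z(V)$ over $F$; see \cite{Ke}.

Let $\Lcdh$ denote cdh sheafification, and let $C^p_{V/F}$ be the cone of the map from $\bigwedge^p\bL_{-/F}$ to $\Lcdh\bigwedge^p\bL_{-/F}$, restricted to the Zariski site of $V$. The Du Bois complexes compute the cdh cohomology of differential forms (see \cite{HJ}), so $C^p_{V/\bC}=C^p_V$. The transitivity triangle for $\bQ\to\bC\to\cO_V$ gives $C^p_{V/\bQ}$ a finite filtration with graded pieces
\begin{equation}\label{pieces}
\Omega^i_{\bC/\bQ}\otimes_\bC C_V^{p-i},\qquad 0\le i\le p .
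\end{equation}
The projection to the piece with $i=0$ is the natural map $C^p_{V/\bQ}\to C^p_V$.
\end{sit}

The following theorem is due to Corti\~nas, Haesemeyer, Walker and Weibel \cite{CHW, CHWW}. We recall its derivation, since we need supports and the description of $\tau$.

\begin{theorem}\label{CHWW}
There are isomorphisms
$$
\NK_m(\Perf_Z(V))\cong\bigoplus_pH_Z^{p-m}(C^p_{V/\bQ})\otimes_\bQ t\bQ[t].
$$
For $a\in H_Z^{p-m}(C^p_{V/\bQ})$, the trace $\tau(a\otimes t)$ is, up to sign, the image of $a$ under
$$
\textstyle H_Z^{p-m}(C^p_{V/\bQ})\lto H_Z^{p-m}(C^p_V)\xrightarrow{\ \partial\ }H_Z^{p-m+1}(\bigwedge^p\bL_V)\subseteq\HH_{m-1}(\Perf_Z(V)).
$$
\end{theorem}

\begin{proof}
By \cite{CHSW} and \cite[\S1]{CHW}, the Chern character identifies the fibre of $K\to KH$ with the fibre of $\HN(-/\bQ)\to\Lcdh\HN(-/\bQ)$. Here $KH$ is homotopy $K$-theory. Apply the operation $N$ that sends a presheaf $E$ to the fibre of $E(-\times\bA^1)\to E$. It kills $KH$, it turns $\HN(-/\bQ)$ into $\HH(-/\bQ)[1]\otimes t\bQ[t]$, and it turns $\Lcdh\HN(-/\bQ)$ into the cdh sheafification of the latter; see \cite{CHWW}. Thus
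$$
\NK\simeq\operatorname{cone}\big(\HH(-/\bQ)\to\Lcdh\HH(-/\bQ)\big)\otimes t\bQ[t]
$$
as presheaves, and the Chern character becomes the connecting map of this cone. Now take the fibre of restriction from $V$ to $V\setminus Z$, and use the decomposition in \ref{absolute}.
\end{proof}

\subsection{Adding a Fermat polynomial}
Fix integers $e,l\ge2$, and put
$$
h:=y_1^e+\dots+y_l^e,\qquad W:=\{h=0\}\subseteq\bA^l,\qquad \cT:=\Sg(W).
$$
For a hypersurface $H=\{f=0\}\subseteq P$ and a closed subset $Z\subseteq H$, put
$$
H^\dagger:=\{f+\nu h=0\}\subseteq P\times\bA^l\times\Gm,\qquad Z^\dagger:=Z\times\{0\}\times\Gm ,
$$
where $\nu$ is the coordinate on $\Gm$. We need a variant of the Thom--Sebastiani theorems of \cite{Pr, BFK}.

\begin{lem}\label{TS}
There is an equivalence $\Sg_Z(H)\otimes\cT\simeq\Sg_{Z^\dagger}(H^\dagger)$.
\end{lem}

\begin{proof}
By \ref{facts}(2), $\Sg(H)\otimes\cT$ is the quotient of $\Sg(H\times W)$ by the objects $\cO_H\boxtimes F$ and $E\boxtimes\cO_W$, where $E$ and $F$ are coherent sheaves on $H$ and $W$. By \ref{facts}(3), $\Sg(H\times W)\simeq\Sg(\bar H)$ with
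$$
\bar H=\{t_1f+t_2h=0\}\subseteq P\times\bP^1\times\bA^l.
$$

The sheaf $F$ is perfect on $\bA^l$, so its derived pullback to $\bar H$ is perfect. Since $h$ kills $F$, this pullback is $\cO_D\boxtimes F$, where $D=\{t_1f=0\}\subseteq P\times\bP^1$. The exact sequence
$$
0\lto\cO_{\{t_1=0\}}\xrightarrow{\ f\ }\cO_D\lto\cO_{H\times\bP^1}\lto0
$$
then shows that the image of $\cO_H\boxtimes F$ in $\Sg(\bar H)$ is $\cO_{\{t_1=0\}}\boxtimes F[1]$. We have $\bar H\cap\{t_1=0\}=P\times W$, and the sheaves $\cO_P\boxtimes F$ generate $D^b(P\times W)$. So the objects $\cO_H\boxtimes F$ generate $\Sg_{\{t_1=0\}}(\bar H)$. In the same way the objects $E\boxtimes\cO_W$ generate $\Sg_{\{t_2=0\}}(\bar H)$.

By \ref{facts}(1), the quotient is $\Sg(H^\dagger)$. All the functors used commute with tensoring by Koszul complexes on $P$, and $\Sing H^\dagger=(\Sing H)^\dagger$. This gives the statement with supports.
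\end{proof}

We can now read off the minimal exponent from the categories $\Sg_Z(H)\otimes\cT$.

\begin{prop}\label{local}
Let $H$ be a hypersurface, let $k$ be an integer with $2\le k\le\ta(H)+l/e$, and put $j:=2k+1-\dim H-l$.
\begin{enumerate}
\item $\NK_m(\Sg_Z(H)\otimes\cT)=0$ for all closed $Z\subseteq H$ and all $m\le j$.
\item If $z$ is a closed point with $\ta_z(H)+l/e<k+1$, then
$$
\tau\colon\NK_{j+1}(\Sg_z(H)\otimes\cT)\lto\HH_j(\Sg_z(H)\otimes\cT)
$$
is nonzero.
\end{enumerate}
\end{prop}

\begin{proof}
The $K$-theory of coherent sheaves is homotopy invariant and vanishes in negative degrees \cite{Sch}. Hence $\NK(D^b_{Z^\dagger}(H^\dagger))=0$. By \ref{TS}, the boundary map is thus an isomorphism
$$
\NK_{m+1}(\Sg_Z(H)\otimes\cT)\cong\NK_m(\Perf_{Z^\dagger}(H^\dagger)),
$$
and $\tau$ commutes with boundary maps. So it suffices to show that the right hand side vanishes for $m<j$, and that in case (2) the trace is nonzero on it for $m=j$ and $Z=\{z\}$.

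Let $H':=\{f+h=0\}\subseteq P\times\bA^l$ and $Z':=Z\times\{0\}$. Then $H'$ has dimension $d:=\dim H+l$, and $\ta(H')\ge k$ by \ref{minexp}(1). The map
$$
\rho\colon H'\times\Gm\lto H^\dagger,\qquad(x,y,\mu)\longmapsto(x,y/\mu,\mu^e),
$$
is finite \'etale, and $\rho_*\cO$ is free of rank $e$. Both $\bigwedge^p\bL$ and $\DB^p$ commute with \'etale pullback and satisfy the K\"unneth formula for the product with $\Gm$. Therefore
$$
H^q_{Z^\dagger}(C^p_{H^\dagger})^{\oplus e}\cong\big(H^q_{Z'}(C^p_{H'})\oplus H^q_{Z'}(C^{p-1}_{H'})\big)\otimes\bC[\mu^{\pm1}],
$$
and the same holds for $\bigwedge^p\bL$, compatibly with $\partial$.

By \ref{defect}(1),(2), the group $H^q_{Z^\dagger}(C^p_{H^\dagger})$ vanishes unless $p\ge k$ and $q\le d-k-1$. By \eqref{pieces}, the same is true of $H^q_{Z^\dagger}(C^p_{H^\dagger/\bQ})$, and for $p=k$ the two groups are isomorphic. These inequalities give $p-q\ge2k+1-d=j$, so the required vanishing follows from \ref{CHWW}.

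In case (2), \ref{defect}(3) applies to $H'$ at the point $(z,0)$. It shows that $\partial$ is nonzero on $H^{d-k-1}_{Z^\dagger}(C^k_{H^\dagger})$. Since $d-k-1=k-j$, Theorem \ref{CHWW} shows that $\tau$ is nonzero on $\NK_j(\Perf_{Z^\dagger}(H^\dagger))$.
\end{proof}

\section{Monotonicity of the minimal exponent}
To combine \ref{ext} and \ref{local}, we identify the dual bimodule of a singularity category and prove a global vanishing statement with these coefficients.

\subsection{Serre duality for singularity categories}
The following is a global form, at the level of bimodules, of Auslander's duality for isolated singularities \cite{Au}.

\begin{lem}\label{serre}
Let $Y$ be a projective Gorenstein scheme of pure dimension $d$, and let $\cC=\Sg(Y)$. Then $\cC^*\cong\cC_\sigma$, where $\sigma=-\otimes\omega_Y[d-1]$.
\end{lem}

\begin{proof}
Put $\cD=D^b(Y)$, $\cP=\Perf(Y)$ and $S=-\otimes\omega_Y[d]$. There is a triangle of $\cD$-bimodules
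$$
I\xrightarrow{\ \iota\ }\cD\lto\cC,\qquad I:=\cD\otimes_\cP\cD .
$$
Here $I(E,F)\cong R\Gamma(E^\vee\otimes F)$, where $E^\vee=\RHom(E,\cO_Y)$ lies in $\cD$ because $Y$ is Gorenstein. Grothendieck duality gives
$$
\Hom_\bC(I(E,F),\bC)\cong R\Hom(E^\vee\otimes F,\omega_Y[d])\cong\cD(F,SE),
$$
that is, $I^*\cong\cD_S$. The cohomology of $I(E,F)$ is finite dimensional in each degree, so dualizing once more gives $\cD^*\cong I_S$.

It follows that $\cC^*[1]$, which is the cone of $\iota^*\colon\cD^*\to I^*$, is the cone of $\psi_S$ for some bimodule map $\psi\colon I\to\cD$. This cone vanishes on $\cP$, so $\psi$ restricts to an automorphism of the diagonal $\cP$-bimodule. Now $I$ is induced from that bimodule, and $\iota$ is the counit. By adjunction, $\psi$ is the composite of $\iota$ with an automorphism of $I$. Hence $\cC^*[1]\cong\cC_S$ as $\cD$-bimodules. Since restriction from $\cC$-bimodules to $\cD$-bimodules is fully faithful, the lemma follows.
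\end{proof}

\begin{sit}\label{fermat}
The closure of $W$ in $\bP^l$ is singular only at the origin, and $\omega_W$ is trivial. So \ref{serre} and \ref{facts}(1) give $\cT^*\cong\cT[l-2]$.
\end{sit}

\subsection{Vanishing}

\begin{prop}\label{vanish}
Let $Y$ be a local complete intersection, and let $b$ be an integer with $1\le b\le\beta(Y)+l/e$. Let $\sigma$ be the autoequivalence of $\Sg(Y)\otimes\cT$ given by tensoring with a line bundle $L$ on $Y$ and shifting by an even integer. Then
$$
\NK_m(\Sg(Y)\otimes\cT,\sigma)=0\qquad\text{for }m\le 2b+3-\dim Y-l .
$$
\end{prop}

\begin{proof}
Cover $Y$ by open subschemes $U_1,\dots,U_s$ that are presented as in \ref{facts}(3) and on which $L$ is trivial. Put $Y_i:=Y\setminus(U_1\cup\dots\cup U_i)$. The subcategories $\Sg_{Y_i}(Y)$ form a finite filtration of $\Sg(Y)$ that is preserved by $L$. By \ref{facts}(1), its subquotients are the categories $\Sg_{Y_{i-1}\cap U_i}(U_i)$, on which $L$ acts trivially.

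Apply \ref{facts}(3) to each subquotient, and filter again in the same way, using the standard affine cover of projective space. Tensoring with $\cT$ preserves exact sequences. We obtain a finite $\sigma$-stable filtration of $\Sg(Y)\otimes\cT$ with subquotients $\Sg_Z(H)\otimes\cT$, where $H$ is a chart of $Y$ and $Z\subseteq H$ is closed. On each of them $\sigma$ is isomorphic to the identity, by \ref{facts}(4).

By \ref{loc}, it now suffices to prove the vanishing for $\NK_m(\Sg_Z(H)\otimes\cT)$. Let $c$ be the codimension of the chart $H$, and put $k:=b+c$. Then $2\le k\le\ta(H)+l/e$ by \ref{beta}, and
$$
2k+1-\dim H-l=2b+3-\dim Y-l
$$
by \ref{chart}. So \ref{local}(1) applies.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $X$ is singular. Then $\Sg(X)\ne0$, so $Y$ is singular too, and $\beta(X)$ and $\beta(Y)$ are rational numbers.

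We make two reductions. Since $\Sing Y$ is proper, resolving a projective closure of $Y$ along the boundary gives a projective local complete intersection with the same singularity category and the same $\beta$. So we may assume that $Y$ is projective. If $\dim Y-\dim X$ is odd, we replace $Y$ by $Y\times\bP^1$. The pullback $\Sg(Y)\to\Sg(Y\times\bP^1)$ is fully faithful, and the inequality to be proved does not change. So we may assume that $\dim Y-\dim X=2n$ with $n$ an integer.

Choose $e,l\ge2$ such that $l/e\ge2$ and
$$
b:=\beta(Y)+l/e
$$
is a positive integer. Choose a chart $H$ of $X$, of codimension $c$, and a closed point $z\in H$ with $\ta_z(H)=\ta(H)=\beta(X)+c$. Put
$$
a:=\lfloor\beta(X)+l/e\rfloor,\qquad k:=a+c,\qquad j:=2a+3-\dim X-l .
$$
Then $k=\lfloor\ta_z(H)+l/e\rfloor\ge2$ and $j=2k+1-\dim H-l$. By \ref{local}(2), the trace is nonzero on $\NK_{j+1}(\Sg_z(H)\otimes\cT)$.

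The singular point $z$ lies over a closed point $x\in X$. By \ref{facts}(1),(3) and the hypothesis, there are fully faithful functors
$$
\Sg_z(H)\lto\Sg_x(X)\lto\Sg(X)\lto\Sg(Y).
$$
Lemma \ref{ext}, with $\cB_2=\cA_2=\cT$, therefore gives
$$
\NK_{j+1}\big(\Sg(Y)\otimes\cT,\,(\Sg(Y)^*\boxtimes\cT^*)[j]\big)\ne0 .
$$
By \ref{serre} and \ref{fermat}, these coefficients are given by tensoring with $\omega_Y$ and shifting by
$$
(\dim Y-1)+(l-2)+j=2(n+a),
$$
which is even. Proposition \ref{vanish} now forces $j\ge2b+3-\dim Y-l$, that is, $a\ge b-n$. Hence
$$
\beta(X)+l/e\ \ge\ a\ \ge\ b-n\ =\ \beta(Y)+l/e-n ,
$$
and so $\beta(X)\ge\beta(Y)-n$.
\end{proof}

\begin{rems}
(1) The inequality is sharp when $\dim Y-\dim X$ is even. Indeed, for an isolated hypersurface singularity, Kn\"orrer periodicity preserves the singularity category while raising the dimension by $2$ and $\beta$ by $1$. For odd differences, we do not know whether the ceiling can be dropped.

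(2) Let $w$ be a nonconstant function on a smooth irreducible variety $P$ such that $w^{-1}(0)$ has proper, nonempty singular locus. The category of matrix factorizations of $w$ is $\Sg(w^{-1}(0))$. The number $\dim P-2\ta(w)$ extends the central charge $\sum(1-2q_i)$ of a quasi-homogeneous isolated singularity with weights $q_i$. Theorem \ref{main} shows that this number is determined by the $\bC$-linear dg category of matrix factorizations and the parity of $\dim P$.

(3) The complete intersection hypothesis enters through the charts of \ref{chart} and the periodicity in \ref{facts}(4). We prove nothing about higher Du Bois or higher rational singularities outside this class.
\end{rems}

\end{document}
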